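\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Circle-invariant definite connections are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
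We prove that every circle-invariant fat $\SO(3)$-connection over a closed
4-manifold can be deformed, through such connections, to the standard one on
$S^4$ or $\CPbar$ with a linear circle action. Fine and Panov had determined
the diffeomorphism type of the 4-manifold and asked whether the action is
linear. Our result answers this, and also identifies the associated
symplectic 6-manifold up to equivariant symplectomorphism. In the absence of
symmetry, we show that a closed 4-manifold with a quarter-pinched positive
definite connection is homeomorphic to $n\CPbar$ with $0\le n\le3$.
\end{abstract}

\section{Overview}

\subsection{The main result}

We use the terminology of \cite{FP09,FP15}. Throughout, $M$ is a connected
smooth 4-manifold.

\begin{definition}
A metric connection $A$ in an $\SO(3)$-bundle $E\to M$ is \emph{definite} if
its curvature is non-zero on every tangent 2-plane. It is
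\emph{$S^1$-invariant} if it is preserved by a circle of automorphisms of $E$
which acts faithfully on $M$.
\end{definition}

Definite connections are the fat connections of Weinstein \cite{Wei} for this
group and this dimension. The \emph{standard connections} are the Levi-Civita
connections in $\Lambda^+$ for the round $S^4$ and for $\CPbar$, the
Fubini--Study plane with its orientation reversed. They are definite, and are
preserved by all linear circle actions.

Fine and Panov proved that a closed 4-manifold with an $S^1$-invariant
definite connection is diffeomorphic to $S^4$ or $\CPbar$
\cite[Theorem~1.3]{FP15}. We determine the action and the connection as well.

\begin{theorem}\label{main}
Let $A$ be an $S^1$-invariant definite connection in $E\to M$, with $M$
closed. Then there is a linear circle action on $M_0=S^4$ or $\CPbar$ such
that:
\begin{enumerate}
\item There is an orientation-preserving equivariant diffeomorphism
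$M\to M_0$.
\item The diffeomorphism lifts to an equivariant isomorphism
$E\to\Lambda^+M_0$, under which $A$ is joined to the standard connection by a
path of $S^1$-invariant definite connections.
\end{enumerate}
\end{theorem}

Here $M$ has the orientation induced by $A$, recalled in \S\ref{review_def}.
The first part answers \cite[Question~7.2]{FP15}. It does not follow from the
diffeomorphism type of $M$ and the weights at the fixed points, as Pao's
non-linear actions on $S^4$ show \cite{Pao}. Since definiteness is an open
condition, one can only hope to classify the connections up to deformation,
and the second part does this.

\subsection{Relation with symplectic geometry}

The unit sphere bundle $Z\subset E$ of a definite connection carries a
symplectic form $\omega_A$. Definite connections have a sign, and when the
sign is positive $c_1(Z)$ is a positive multiple of $[\omega_A]$, so that $Z$
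is a symplectic Fano manifold \cite{FP09}.

\begin{corollary}\label{symp_cor}
In the situation of Theorem~\ref{main}, $(Z,\omega_A)$ is equivariantly
symplectomorphic to $\CP^3$ or to the manifold of complete flags in $\C^3$,
with a homogeneous K\"ahler form and a linear circle action.
\end{corollary}

Fine and Panov conjectured that every symplectic Fano 6-manifold with a
Hamiltonian circle action has an invariant compatible complex structure
\cite[Conjecture~7.3]{FP15}. Corollary~\ref{symp_cor} proves this for all
those coming from invariant definite connections.

In general, Lindsay and Panov showed that such a 6-manifold is simply
connected and has $c_1c_2=24$ \cite{LP}. Cho proved the conjecture for
semi-free actions \cite{Cho}; see also Kessler and Wardenski \cite{KW}. This
covers types II and III of Proposition~\ref{types} below. According to
\cite[\S7]{FP15}, McDuff's methods \cite{McD} prove it when $b_2(Z)=1$, which
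for us means $M=S^4$. Charton and Kessler obtained a diffeomorphism with a
Fano threefold when there is a GKM action of a 2-torus \cite{CK}. All these
results concern $Z$ alone, and do not recover the fibration $Z\to M$ or the
connection.

\subsection{Relation with Riemannian geometry}

The inequality in the next statement implies that the Levi-Civita connection
in $\Lambda^+$ is definite \cite[\S3]{FP09}. Theorem~\ref{main} therefore
improves \cite[Corollary~1.5]{FP15} as follows.

\begin{corollary}
Let $(M,g)$ be a closed oriented Riemannian 4-manifold with
\[
\left(W^++\frac{\mathrm{scal}}{12}\right)^2>\Ric_0^*\Ric_0
\]
as endomorphisms of $\Lambda^+$. Then every non-trivial isometric circle
action on $M$ is smoothly conjugate to a linear action on $S^4$ or $\CPbar$.
\end{corollary}

For positive sectional curvature, the corresponding step from the manifold to
the action was made by Grove and Wilking \cite{GW}, following Hsiang and
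Kleiner \cite{HK}.

\subsection{A result without symmetry}

It is conjectured that $S^4$ and $\CPbar$ are the only closed 4-manifolds with
a positive definite connection \cite[Conjecture~7.1]{FP15}; see also
\cite{FKP}. We do not prove this. We do obtain a topological result in which
symmetry is replaced by pinching. Write $F_1,F_2,F_3$ for the components of
the curvature in an orthonormal frame of $E$. Choose a positive volume form
$\mu$, and define a positive symmetric matrix $Q$ by
$F_i\wedge F_j=Q_{ij}\,\mu$.

\begin{theorem}\label{pinched}
Suppose that a closed 4-manifold $M$ has a positive definite connection for
which
\begin{equation}\label{pinching}
2\tr(Q^2)\le(\tr Q)^2
\end{equation}
at every point. Then $M$ is homeomorphic to $S^4$ or to $n\CPbar$ with
$1\le n\le3$.
\end{theorem}

By Heron's formula, (\ref{pinching}) says that the square roots of the
eigenvalues of $Q$ satisfy the triangle inequality. It holds, for instance, if
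at each point the smallest eigenvalue is at least a quarter of the largest.
The same conclusion was reached in \cite[Theorem~3.12]{FP09} for definite
Levi-Civita connections with $W^++\mathrm{scal}/12>0$. In
Theorem~\ref{pinched} the connection need not come from a metric.

\subsection{Outline of the proof}

The argument of \cite{FP15} studies a Hamiltonian on $Z$. We keep its two
basic observations: the level sets are connected, and the value at a fixed
point is a sum of weights. However, we apply them in dimension four. The
action determines a section $s$ of $E$, and in \S\ref{higgs} we show that $s$
vanishes on a single orbit $O$ and that $M\setminus O$ is symplectic, with
Hamiltonian $|s|$. For anti-self-dual Einstein metrics, $s$ is the moment map
of Galicki and Lawson \cite{GL}, and our symplectic form is modelled on the
K\"ahler structure which Tod associates with a Killing field \cite{Tod}.

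In \S\ref{fixed_data} we list the possible fixed point data. In
\S\ref{linear} we make the connection standard near $O$ and use Karshon's
classification of Hamiltonian circle actions to linearise the action. We do
not need the main theorem of \cite{FP15}, nor the results of Fintushel and
Perelman on which it rests.

The path of connections is built in \S\ref{deform}. Away from $O$, the
connection splits into a $\mathrm U(1)$-connection and an off-diagonal part.
Multiplying the off-diagonal part by a decreasing function of $|s|$, bounded
by one, preserves definiteness. Once that function decays fast enough, the
remaining data can be deformed by elementary means.

Theorem~\ref{pinched} is proved in \S\ref{no_symmetry}, which uses only
\S\ref{review_def}.

\section{Preliminaries}

\subsection{A review of definite connections}\label{review_def}

The material here is from \cite[\S2]{FP09}; we spell it out to fix signs.
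Using the cross product in $E$, define the curvature $F\in\Omega^2(E)$ by
\[
\dd_A^2\sigma=\sigma\times F,
\]
and put $F_v=\langle F,v\rangle$ for $v\in E$. The connection is definite
exactly when $F_v^2\ne0$ for all $v\neq0$. We then orient $M$ so that
$F_v^2>0$. There is a unique conformal class for which $v\mapsto F_v$ is an
isomorphism $E\to\Lambda^+$. In an oriented orthonormal coframe, orient
$\Lambda^+$ by
\[
\eta_1=e^{01}+e^{23},\qquad \eta_2=e^{02}+e^{31},\qquad \eta_3=e^{03}+e^{12}.
\]
The connection is \emph{positive} definite if $E\to\Lambda^+$ preserves
orientation. The standard connections are positive definite.

By a \emph{positive triple} we mean an oriented basis of $\Lambda^+$ for some
conformal class. For a positive triple and a non-zero vector $X$,
\begin{equation}\label{triple}
F_1\wedge\iota_XF_2\wedge\iota_XF_3>0.
\end{equation}
Indeed, contracting the left side with $X$ gives
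$\iota_XF_1\wedge\iota_XF_2\wedge\iota_XF_3$. A change of basis multiplies
this by the determinant, and for $F_i=\eta_i$ and $X=e_0$ it equals $e^{123}$.

Next let $\zeta$ be a unit section of an $\SO(3)$-bundle with connection, over
any base. Then $V=\zeta^\perp$ is a Hermitian line bundle, with
$i=\zeta\times$. Giving $A$ is the same as giving the induced unitary
connection $\nabla$ in $V$ and the 1-form $\theta=\dd_A\zeta\in\Omega^1(V)$,
since $\dd_A\sigma=\nabla\sigma-\langle\theta,\sigma\rangle\zeta$ for sections
of $V$. Put
\[
\omega=iR_\nabla,\qquad \nu=\theta_2\wedge\theta_3,
\]
where $R_\nabla$ is the curvature of $\nabla$ and $\theta_2,\theta_3$ are the
components of $\theta$ in an oriented orthonormal frame of $V$. The form
$\omega$ is real and closed. Applying $\dd_A$ twice to $\zeta$ and to $\sigma$
gives
\begin{equation}\label{split}
F=(\omega-\nu)\,\zeta-i\,\dd_\nabla\theta .
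\end{equation}

Taking $\zeta$ to be the tautological section over $Z$ gives the form
$\omega_A$. At $z\in Z$ it is the sum of the area form on the vertical space
and $F_z$ on the horizontal space. For a general unit section,
$\omega=\zeta^*\omega_A$.

\subsection{A review of Hamiltonian circle actions on 4-manifolds}

Let $X$ generate a faithful circle action on a symplectic 4-manifold, with
$\dd h=\iota_X\omega$. Near a fixed point $p$ there are Darboux coordinates
$(z,w)$ in which the action is $(\lambda^az,\lambda^bw)$ and
\begin{equation}\label{darboux}
h=h(p)-\tfrac12\left(a|z|^2+b|w|^2\right).
\end{equation}
The \emph{weights} $(a,b)$ are coprime. We call $p$ a \emph{saddle} if $ab<0$.

If the manifold is closed, its \emph{graph} has a vertex for each component of
the fixed set. The vertex is labelled by the value of $h$ and, for a surface,
by the genus and area. There is an edge labelled $k$ for each invariant sphere
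with generic stabiliser $\Z_k$, $k\ge2$, joining the two poles of the sphere.

\begin{theorem}[Karshon {\cite[Theorem~4.1]{Kar}}]\label{karshon}
Any isomorphism between the graphs of two closed connected symplectic
4-manifolds with faithful Hamiltonian circle actions is induced by an
equivariant symplectomorphism preserving the Hamiltonians.
\end{theorem}

We will need to adjust this symplectomorphism in a collar.

\begin{lemma}\label{isotopy}
Let $N$ be $S^3$ with the Hopf action, or $S^1\times_{\Z_m}S^2$, where $\Z_m$
acts faithfully on $S^2$ by rotations and $m\ge1$. Let $\varphi$ be an
orientation-preserving equivariant diffeomorphism of $N$ which maps each
non-free orbit to itself. Then $\varphi$ is equivariantly isotopic to the
identity.
\end{lemma}

\begin{proof}
If the action is free, $\varphi$ covers a diffeomorphism of $S^2$ which is
isotopic to the identity \cite{Sma}. Lifting the isotopy reduces us to a gauge
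transformation $S^2\to S^1$, and this is null-homotopic.

Let $m\ge2$. As $S^2$ is simply connected, we can write
$\varphi[\lambda,x]=[\lambda e^{i\gamma(x)},f(x)]$, with $\gamma$ real and $f$
an orientation-preserving diffeomorphism of $S^2$ fixing both poles. For
$c\in\Z_m$, the maps $(e^{i\gamma(cx)},f(cx))$ and $(e^{i\gamma(x)},cf(x))$
lift the same map $S^2\to N$ and agree at a pole. So $\gamma$ is
$\Z_m$-invariant and $f$ is $\Z_m$-equivariant. We may scale $\gamma$ to zero.

Identify $S^2$ with $\C\cup\{\infty\}$, with poles $0,\infty$. For
$u\in[0,1]$ let $f_u$ be the diffeomorphism fixing $0,1,\infty$ whose Beltrami
coefficient is $u$ times that of $f$. This is an isotopy starting at the
identity \cite{EE}. The coefficient is $\Z_m$-invariant, so $f_ucf_u^{-1}$ is
a conformal map fixing $0,\infty$. It has order dividing $m$ and is continuous
in $u$, so it equals $c$. Finally $f$ is a non-zero constant multiple of
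$f_1$, and the constant can be moved to $1$.
\end{proof}

\section{A symplectic form on the complement of an orbit}\label{higgs}

Until \S\ref{no_symmetry}, $M$ is closed and $A$ is an $S^1$-invariant
definite connection. We write $X$ for the generator of the action on $M$; it
is non-zero on a dense open set. Fix an invariant metric in the conformal
class determined by $A$.

\subsection{The Hamiltonian}

The Lie derivative on $E$-valued forms is
\[
\Lie=\dd_A\iota_X+\iota_X\dd_A-s\times
\]
for an invariant section $s$ of $E$. At a fixed point $p$, the action on $E_p$
is generated by $s(p)\times$. On sections we have
$[\Lie,\dd_A]\sigma=\sigma\times(\iota_XF-\dd_As)$, so invariance of $A$ gives
\begin{equation}\label{moment}
\dd_As=\iota_XF.
\end{equation}
In particular $s$ is not identically zero. Put
\[
O=s^{-1}(0),\qquad U=M\setminus O,\qquad h=|s|,\qquad \zeta=s/h .
\]
Over $U$ the section $\zeta$ defines $V,\nabla,\theta,\omega,\nu$ as in
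\S\ref{review_def}. Let $\Omega=-i\,\dd_\nabla\theta$ be the $V$-component of
$F$. The two components of (\ref{moment}) are $\dd h=\iota_XF_\zeta$ and
$h\theta=\iota_X\Omega$. The second shows that $\theta(X)=0$ and
$\iota_X\nu=0$. Hence
\begin{equation}\label{components}
\dd h=\iota_XF_\zeta=\iota_X\omega,\qquad h\theta=\iota_X\Omega .
\end{equation}

The first and last assertions of the next lemma are found in
\cite[\S3]{FP15}.

\begin{lemma}\label{symplectic}
The connection $A$ is positive definite. The form $\omega$ is symplectic on
$U$, induces the orientation of $M$, and has Hamiltonian $h$. At a fixed point
$p\in U$ with weights $(a,b)$, the circle acts on $V_p$ with weight
$h(p)=a+b$.
\end{lemma}

\begin{proof}
Let $p\in U$ be fixed. There $\omega=F_\zeta$ is a non-zero invariant
self-dual form. We may take it to be a positive multiple of $\eta_1$, and it
defines an invariant complex structure on $T_pM$. Let $(a,b)$ be the weights.
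The circle rotates the oriented plane spanned by $\eta_2,\eta_3$ with speed
$a+b$, and it rotates $V_p$ with speed $h(p)$. The curvature maps $V_p$
equivariantly onto this plane. So $h(p)=\pm(a+b)$, the sign being that of $A$.

Since $F_\zeta$ is non-degenerate, (\ref{components}) shows that a maximum of
$h$ is a fixed point, and that (\ref{darboux}) holds there to second order.
Thus $a,b\ge0$ at the maximum, and the sign is positive. Finally,
$\omega^2=F_\zeta^2+2F_\zeta\wedge\nu$, and $F_\zeta\wedge\nu\ge0$ by
(\ref{triple}) and (\ref{components}).
\end{proof}

Because $a+b>0$, the function $h$ has no local minimum in $U$. A fixed surface
in $U$ has weights $(1,0)$, so it is a local maximum with $h=1$. A saddle has
weights $(k,-b)$ with $k>b\ge1$, and lies at level $k-b$.

\subsection{The zero set}

\begin{lemma}\label{zero_set}
The set of local maxima of $h$ is connected, and $O$ is a single orbit. Either
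\begin{enumerate}
\item $O$ is a fixed point with weights $(1,-1)$, and the low levels of $h$
are copies of $S^3$ with the Hopf action; or
\item $O$ is a circle with stabiliser $\Z_m$, $m\ge1$, and the low levels of
$h$ are copies of $S^1\times_{\Z_m}S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $O$ is non-empty, as $h$ has no minimum in $U$. Let $q\in O$.

Suppose $X(q)\ne0$, and let $\Z_m$ be the stabiliser. It acts on a slice
faithfully and preserving orientation, so by rotations. By (\ref{moment}) and
definiteness, $\dd_As$ restricts to an isomorphism from the tangent space of
the slice to $E_q$. Trivialise $E$ over the slice by radial parallel
transport. Then $x=s$ is an equivariant coordinate on the slice. So the orbit
has a neighbourhood $S^1\times_{\Z_m}B^3$ on which $h=|x|$.

Suppose $X(q)=0$. The circle acts trivially on $E_q\cong\Lambda^+_q$, so its
weights, for a complex structure compatible with the orientation, are
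$(1,-1)$. In normal coordinates $X(x)=Ix$ with $I^2=-1$. Integrating
(\ref{moment}) along rays gives
\[
s(x)=\tfrac12F_q(Ix,x)+O(|x|^3),
\]
and $F_q(Ix,x)\ne0$ for $x\ne0$. Hence $q$ is isolated in $O$. By
(\ref{moment}) again, $h$ has positive radial derivative on a punctured
neighbourhood, so the nearby levels are Hopf spheres.

Thus $O$ is a finite union of points and circles, and $\{h\ge\delta\}$ is
connected for small $\delta>0$. As $c$ decreases to $\delta$, the set
$\{h\ge c\}$ acquires a new component, with connected boundary, at each
component of local maxima. At each saddle it acquires a 2-handle. A 2-handle
changes the number of components of neither a 4-manifold nor its boundary. So
there is one component of local maxima, and $h^{-1}(\delta)$ is connected.
It follows that $O$ is connected.
\end{proof}

\section{The possible fixed point data}\label{fixed_data}

When $O$ is a point we set $m=1$. The following refines the lists of patterns
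in \cite[\S\S4--6]{FP15}.

\begin{proposition}\label{types}
The action is of one of the following types. In the last two, $m$ and $b$ are
coprime and $0<b<m$.
\begin{center}
\begin{tabular}{lll}
Type & $O$ & Fixed set in $U$\\ \hline
I & point & a point with weights $(1,1)$\\
II & point & a sphere\\
III & free orbit & a sphere\\
IV & $S^1/\Z_m$ & two points, with weights $(m,-b)$, $(m,b)$\\
V & $S^1/\Z_m$ & three points, with weights $(m,-b)$, $(m,b-m)$, $(b,m-b)$
\end{tabular}
\end{center}
Each type, with each value of $(m,b)$, occurs for a standard connection and a
linear action.
\end{proposition}

\begin{proof}
We use the gradient flow of $h$, which preserves stabilisers.

\emph{Every saddle descends to $O$.} Let $p$ be a saddle with weights
$(k,-b)$. The flow lines descending from $p$ have stabiliser $\Z_k$, with
$k\ge2$. Suppose they end at a fixed point $p'\in U$. Along the closure of
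such a line, $\Z_k$ acts on the fibres of $V$ by a single character. By
Lemma~\ref{symplectic}, $h(p)\equiv h(p')\pmod k$. This is impossible, since
$0<h(p')<h(p)=k-b<k$. So the lines descend to $O$, and Lemma~\ref{zero_set}
gives $k=m$.

\emph{The case $m=1$.} There are no saddles, so all regular levels are
equivariantly diffeomorphic, and are circle bundles over $S^2$. If the maximum
is a surface, it is a sphere. If it is a point, its weights are $(1,1)$ and
the levels are 3-spheres, so $O$ is a point. This gives types I--III.

\emph{The case $m\ge2$.} A low level has two non-free orbits, at the poles of
$S^2$. They flow upwards to isolated fixed points $p_+$ and $p_-$, each having
$m$ as a weight. These points are distinct because weights are coprime. Every
saddle is one of them, and at most one of them is the maximum. So we may
assume that $p_+$ is a saddle, with weights $(m,-b)$.

The weights at an isolated maximum which exceed $1$ are the orders of the
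non-trivial stabilisers on a level just below it. If $p_-$ is the maximum, the
non-free orbits on this level come from $O$, with order $m$, and from $p_+$,
with order $b$ if $b>1$. So $p_-$ has weights $(m,b)$, which is type IV.

Otherwise $p_-$ is a saddle with weights $(m,-b')$. At the two poles of $S^2$
the plane $V$ is the same but its orientations are opposite, so $\Z_m$ acts on
it by inverse characters. Hence $h(p_+)+h(p_-)\equiv0\pmod m$, and $b'=m-b$.
The maximum lies above $h(p_+)\ge1$, so it is a point, and as before its
weights are $(b,b')$. This is type V.

\emph{The models.} The types are distinguished by the fixed set in $M$ and by
the weights up to an overall sign at each point, except that $b$ and $m-b$
give the same type V. These data depend only on the oriented $S^1$-manifold.
On $S^4\subset\C^2\oplus\R$, the weights $(1,1)$, $(1,0)$ and $(m,b)$
therefore give types I, III and IV. On $\CPbar$, the actions
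$[z_0:z_1:\lambda z_2]$ and $[z_0:\lambda^bz_1:\lambda^mz_2]$ give types II
and V.
\end{proof}

When $m\ge2$, the orbit $O$ is the equator of a sphere $\Sigma$ fixed by
$\Z_m$, with poles $p_\pm$. We keep the convention that $p_+$ has weights
$(m,-b)$.

\section{The action is linear}\label{linear}

Let $(M_0,E_0,A_0)$ be the standard model of the same type as $(M,E,A)$. Its
data carry the subscript $0$.

\subsection{Making the connection standard near the zero orbit}

\begin{lemma}\label{local}
After deforming $A$ through invariant definite connections, without changing
$O$, there is an equivariant isomorphism $\Psi$ from $(E,A)$ to $(E_0,A_0)$
over neighbourhoods of $O$ and $O_0$. If $m\ge2$, it takes the side of $O$ in
$\Sigma$ containing $p_+$ to the corresponding side in the model.
\end{lemma}

\begin{proof}
Choose $q\in O$ and $q_0\in O_0$, and scale the metric so that
$|X(q)|=|X_0(q_0)|$. There is an orientation-preserving isometry
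$\psi\colon T_qM\to T_{q_0}M_0$ which commutes with the stabiliser and takes
$X$ to $X_0$. For $m=1$ this follows from Lemma~\ref{zero_set}. For $m\ge2$,
let $n\in T_q\Sigma$ be the unit normal to $O$ pointing towards $p_+$. The
pair $(X,n)$ gives the symplectic orientation of this hemisphere, because
$\omega(X,\grad h)>0$. So $\Z_m$ acts on the oriented normal plane of $\Sigma$
at $q$ as it does at $p_+$, with weight $-b$. The same holds in the model.
Thus $\psi$ exists, and can be taken to send $n$ to $n_0$.

Write the curvature at $q$ in polar form as $j\circ S$, where $S$ is positive
symmetric and $j\colon E_q\to\Lambda_q^+$ is an orientation-preserving
isometry. Do the same at $q_0$, and identify the fibres of $E$ and $E_0$ by
$j_0^{-1}\psi_*j$. The exponential maps on slices and radial parallel
transport extend these identifications to an equivariant bundle isomorphism
$\Psi$ near $O$.

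Write $\Psi^*A_0=A+c$. The form $c$ vanishes at points of $O$. It vanishes on
the slice directions by construction, and on $X$ because both $s$ and $s_0$
vanish there. Hence $|c|\le Cr$, where $r$ is the distance to $O$. Along $O$,
each convex combination of $F$ and $\Psi^*F_0$ is $j$ composed with a positive
symmetric map, and so is definite. By compactness, these combinations remain
definite on a neighbourhood of $O$, even after a uniformly small perturbation.

Let $\chi(r)\in[0,1]$ be a cut-off equal to $1$ near $r=0$, and let
$u\in[0,1]$. The curvature of $A+u\chi c$ differs from
$(1-u\chi)F+u\chi\Psi^*F_0$ by at most $C'(r|\chi'|+r^2\chi)$. A logarithmic
cut-off makes both the support of $\chi$ and $\sup r|\chi'|$ as small as we
wish. Then $A+u\chi c$ is the required path. The section $s$ of each
connection in it vanishes on $O$, and nowhere else by Lemma~\ref{zero_set}.
\end{proof}

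From now on we assume that this deformation has been made. It does not change
the type.

\subsection{Extending the identification}

\begin{proposition}\label{diffeo}
There is an orientation-preserving equivariant diffeomorphism
$\Phi\colon M\to M_0$ which satisfies $h_0\circ\Phi=h$ and agrees with $\Psi$
near $O$.
\end{proposition}

\begin{proof}
Take $\delta<1/5$ so small that $\Psi$ identifies $\{h<5\delta\}$ with
$\{h_0<5\delta\}$, together with the connections. It then identifies the
symplectic forms and Hamiltonians too. We embed $\{h>\delta\}$ in a closed
Hamiltonian manifold $\widehat U$ with the same graph as its counterpart
$\widehat U_0$ in the model.

\emph{The case $m=1$.} Let $\widehat U$ be the symplectic cut \cite{Ler} of
$\{h\ge\delta\}$. Its minimum is a sphere with the same area as in the model,
and its graph has no edges. The maximum is a point at level $2$ or a sphere at
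level $1$. In the second case its area is the limit of the areas of the
reduced spaces. By the Duistermaat--Heckman theorem \cite{DH}, these form an
affine function on $(0,1)$. This function agrees with that of the model near
$0$, and hence everywhere. So the graphs agree.

\emph{The case $m\ge2$.} Put
\[
\widehat U=\{z\in Z: z\times s=0\}.
\]
Over $U$ this is the union of the two sections $\pm\zeta$, on which $\omega_A$
restricts to $\pm\omega$. Near $O$, in the coordinates of
Lemma~\ref{zero_set}, it is given by $x=tz$ with $z\in S^2$ and $t$ a small
real number. So $\widehat U$ is a smooth closed connected 4-manifold.

At a point $z$ over $O$, the tangent space of $\widehat U$ contains the
vertical plane. It projects onto the span of $X$ and a vector $y$ with
$\dd_As(y)=z$. By (\ref{moment}), $F_z(X,y)=1$. Therefore $\widehat U$ is
symplectic. The function $\langle s,z\rangle$ equals $\pm h$ on $\pm\zeta(U)$,
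so by continuity it is a Hamiltonian on all of $\widehat U$.

The vertices of the graph are the points $\pm\zeta(p)$, at levels $\pm h(p)$,
for $p\in U$ fixed. The edges are those within $\zeta(U)$, their mirror images
in $-\zeta(U)$, and two edges labelled $m$ joining $\zeta(p_\pm)$ to
$-\zeta(p_\mp)$. All of this is determined by the type.

\emph{Gluing.} In both cases Theorem~\ref{karshon} gives an equivariant
symplectomorphism $K\colon\{h>\delta\}\to\{h_0>\delta\}$ with $h_0\circ K=h$.
When $m\ge2$, it takes $p_\pm$ to the corresponding points of the model.
Identify $\{\delta<h<5\delta\}$ equivariantly with $N\times(\delta,5\delta)$,
where $N$ is a level and the second coordinate is $h$. There
\[
\Psi^{-1}K(x,t)=(\varphi_t(x),t),
\]
and each $\varphi_t$ satisfies the hypotheses of Lemma~\ref{isotopy}. (The
last assertion of Lemma~\ref{local} ensures that the non-free orbits are not
exchanged.) So there is a smooth family $\varphi'_t$ of equivariant
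diffeomorphisms, equal to the identity for $t\le2\delta$ and to $\varphi_t$
for $t\ge4\delta$. Define $\Phi$ to be $\Psi$ where $h\le2\delta$, to be $K$
where $h\ge4\delta$, and to be $\Psi(\varphi'_t(x),t)$ in between.
\end{proof}

This proves the first part of Theorem~\ref{main}.

\section{Deforming the connection}\label{deform}

Use $\Phi$ to identify $M$ with $M_0$, and rename $(E,A)$ as $(E_1,A_1)$. We
now have two invariant definite connections over the same oriented
$S^1$-manifold. They have the same function $h$, and they are identified over
$\{h<4\epsilon\}$ for some $\epsilon>0$.

\subsection{Rescaling the off-diagonal part}

Let $V\to U$ be an equivariant Hermitian line bundle. We consider invariant
unitary connections $\nabla$ such that, on sections of $V$,
\begin{equation}\label{lift}
\Lie=\nabla_X-ih .
\end{equation}
The connections induced by $A_0$ and $A_1$ have this property.

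Let $\theta$ be an invariant $V$-valued 1-form with $\theta(X)=0$. Define
$\omega,\nu$ as in \S\ref{review_def}, and put $\Omega'=-i\,\dd_\nabla\theta$.
Let $\rho$ be a smooth positive function of $h$, and put
$\kappa=-\rho'/\rho$.

\begin{lemma}\label{key}
Let $F$ be the curvature of the connection in $\R\zeta\oplus V$ given by
$(\nabla,\rho\theta)$. For $x\in\R$, $w\in V$ and $v=x\zeta+\rho^{-1}w$,
\begin{equation}\label{key_eq}
F_v^2=\bigl(x\omega+\langle\Omega',w\rangle\bigr)^2
+2\bigl(\kappa h|w|^2-\rho^2x^2\bigr)\,\omega\wedge\nu .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{lift}), invariance of $\nabla$ gives $\iota_X\omega=\dd h$, and
invariance of $\theta$ gives $\iota_X\Omega'=h\theta$. By (\ref{split}),
$F_v=\beta+\gamma$, where
\[
\beta=x\omega+\langle\Omega',w\rangle,\qquad
\gamma=-x\rho^2\nu+\kappa\,\dd h\wedge\langle i\theta,w\rangle .
\]
We have $\iota_X\gamma=0$, $\langle\theta,w\rangle\wedge\nu=0$ and
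$\langle\theta,w\rangle\wedge\langle i\theta,w\rangle=-|w|^2\nu$. Hence
\[
\iota_X\bigl(F_v^2-\beta^2\bigr)
=2\bigl(x\,\dd h+h\langle\theta,w\rangle\bigr)\wedge\gamma
=2\bigl(\kappa h|w|^2-\rho^2x^2\bigr)\,\dd h\wedge\nu .
\]
Also $\dd h\wedge\nu=\iota_X(\omega\wedge\nu)$. Contraction with a non-zero
vector is injective on 4-forms. So (\ref{key_eq}) holds wherever $X\neq0$, and
by continuity everywhere.
\end{proof}

\begin{corollary}\label{monotone}
Suppose $(\nabla,\theta)$ comes from an invariant definite connection, as in
\S\ref{higgs}. If $\rho\le1$ is non-increasing, then $(\nabla,\rho\theta)$ is
definite over $U$.
\end{corollary}

\begin{proof}
Here $\omega\wedge\nu=F_\zeta\wedge\nu\ge0$. So the right side of
(\ref{key_eq}) is at least as large as it is for $\rho=1$ and $\kappa=0$.
\end{proof}

The next definition imposes no condition on the derivatives of $\Omega$, which
is what makes it easy to work with.

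\begin{definition}
An \emph{admissible pair} $(\nabla,\Omega)$ consists of an invariant unitary
connection satisfying (\ref{lift}) and an invariant $V$-valued 2-form, such
that $(\omega,\Omega_2,\Omega_3)$ is a positive triple at every point of $U$.
We then set $\theta=h^{-1}\iota_X\Omega$ and write $B(\nabla,\Omega,\rho)$ for
the connection given by $(\nabla,\rho\theta)$.
\end{definition}

The pair $(\nabla_j,\Omega_j)$ which \S\ref{higgs} attaches to $A_j$ is
admissible. Indeed, (\ref{key_eq}) with $\rho$ constant shows that the triples
$(\omega-u\nu,\Omega_2,\Omega_3)$ are definite for all $u\in[0,1]$, and the
triple with $u=1$ is positive. By (\ref{components}),
$A_j=B(\nabla_j,\Omega_j,1)$ over $U$.

\begin{lemma}\label{large}
Let $(\nabla_\tau,\Omega_\tau)$, $\tau\in[0,1]$, be a smooth path of
admissible pairs. There are $\rho_*,\kappa_*>0$ such that every
$B(\nabla_\tau,\Omega_\tau,\rho)$ is definite at all points where
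$h\ge\epsilon$, $\rho\le\rho_*$ and $\kappa\ge\kappa_*$.
\end{lemma}

\begin{proof}
For an admissible pair, (\ref{triple}) gives $\omega\wedge\nu\ge0$, with
equality only at fixed points. At a fixed point, $\Lie\Omega=0$ reads
$\dd_\nabla\iota_X\Omega=ih\Omega$, so $\Omega'=\Omega$ there.

Suppose the lemma fails. Then the right side of (\ref{key_eq}) is non-positive
along a sequence with $h\ge\epsilon$, $x^2+|w|^2=1$, $\rho\to0$ and
$\kappa\to\infty$. By compactness we may assume that $\tau$, the point and
$(x,w)$ all converge. Dropping the non-negative term containing $\kappa$, we
find in the limit that
\[
\bigl(x\omega+\langle\Omega',w\rangle\bigr)^2\le0 .
\]
Dividing by $\kappa$ instead, we find that $|w|^2\,\omega\wedge\nu=0$. So
either $w=0$ or the limit point is fixed. In both cases the displayed form
equals $(x\omega+\langle\Omega,w\rangle)^2$, which is positive by
admissibility. This is a contradiction.
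\end{proof}

\subsection{Joining admissible pairs}

\begin{lemma}\label{path}
The given identification of $V_0$ with $V_1$ over $\{0<h<4\epsilon\}$ extends
to an equivariant unitary isomorphism over $U$, under which
$(\nabla_0,\Omega_0)$ and $(\nabla_1,\Omega_1)$ are joined by a path of
admissible pairs. The path is constant over $\{0<h\le\epsilon\}$.
\end{lemma}

\begin{proof}
Put $\omega_\tau=(1-\tau)\omega_0+\tau\omega_1$. As in \cite{Kar}, these forms
are symplectic because the Hamiltonians agree. Explicitly,
$\iota_X(\omega_1-\omega_0)=0$ implies $(\omega_1-\omega_0)^2=0$, and so
\[
\omega_\tau^2=(1-\tau)\omega_0^2+\tau\omega_1^2>0 .
\]

Fix an invariant volume form, so that the wedge product becomes an inner
product of signature $(3,3)$ on $\Lambda^2$. Call $\Omega$ \emph{normal} if
$w\mapsto\langle\Omega,w\rangle$ is an isometry from $V$ onto a plane $\Pi$
orthogonal to $\omega$. Two successive homotopies make any admissible $\Omega$
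normal:
\[
\Omega\longmapsto\Omega-u\,\frac{\Omega\wedge\omega}{\omega^2}\,\omega,
\qquad
\Omega\longmapsto G^{-u/2}\Omega,\qquad u\in[0,1].
\]
Here $G$ is the Gram operator on $V$ of the form reached by the first
homotopy. Both preserve admissibility, even when $u$ is a function of $h$. Cut
them off by a function which vanishes for $h\le\epsilon$ and equals $1$ for
$h\ge2\epsilon$. We may thus assume that $\Omega_0,\Omega_1$ are normal where
$h\ge2\epsilon$, and still agree where $h<4\epsilon$.

Work over $\{h>2\epsilon\}$. A positive plane orthogonal to a symplectic form
is the space of anti-invariant 2-forms of a unique compatible almost complex
structure. Let $J_0,J_1$ correspond to $\Pi_0,\Pi_1$, and put
$g_j=\omega_j(\cdot,J_j\cdot)$. Polar decomposition of $\omega_\tau$ with
respect to $(1-\tau)g_0+\tau g_1$ gives an invariant $\omega_\tau$-compatible
structure $J_\tau$. We obtain a path $\Pi_\tau$ of invariant positive plane
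bundles, orthogonal to $\omega_\tau$ and constant where $h<4\epsilon$.

Transport the isometry $V_0\to\Pi_0$ along $\tau$, using the connection given
by orthogonal projection to $\Pi_\tau$. This gives invariant $V_0$-valued
forms $\widetilde\Omega_\tau$, which we extend by $\Omega_0$ over
$\{0<h\le2\epsilon\}$. By continuity they make positive triples with
$\omega_\tau$. The isometries $V_0\to\Pi_1$ and $V_1\to\Pi_1$ defined by
$\widetilde\Omega_1$ and $\Omega_1$ therefore induce the same orientation.
Together they give an equivariant unitary isomorphism $V_0\to V_1$ which takes
$\widetilde\Omega_1$ to $\Omega_1$. It is the given one where
$2\epsilon<h<4\epsilon$, so it extends over $U$.

With this identification, $\nabla_\tau=(1-\tau)\nabla_0+\tau\nabla_1$
satisfies (\ref{lift}) and has $iR_{\nabla_\tau}=\omega_\tau$. Hence
$(\nabla_\tau,\widetilde\Omega_\tau)$ completes the path.
\end{proof}

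\subsection{Completion of the proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Over $U$, identify $E_0=\R\zeta_0\oplus V_0$ with $E_1=\R\zeta_1\oplus V_1$ by
Lemma~\ref{path}. Near $O$ this is the identification $\Psi$, so it extends to
an equivariant isomorphism over $M$.

Let $(\nabla_\tau,\Omega_\tau)$ be the path from Lemma~\ref{path}, and take
$\rho_*,\kappa_*$ from Lemma~\ref{large}. Choose a non-increasing positive
function $\rho$ with $\rho=1$ on $(0,\epsilon/2]$, and with $\rho\le\rho_*$
and $-\rho'/\rho\ge\kappa_*$ on $[\epsilon,\infty)$.

For $j=0,1$, the connections $B(\nabla_j,\Omega_j,\rho^u)$, $u\in[0,1]$, join
$A_j$ to $B(\nabla_j,\Omega_j,\rho)$. They are definite by
Corollary~\ref{monotone}. The connections $B(\nabla_\tau,\Omega_\tau,\rho)$
join the two resulting endpoints. They are definite where $h\ge\epsilon$ by
Lemma~\ref{large}. Where $h<\epsilon$ they equal $B(\nabla_0,\Omega_0,\rho)$,
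so they are definite there too.

All these connections are invariant, and equal $A_0$ where $0<h<\epsilon/2$.
So they extend over $O$ and form a path of invariant definite connections from
$A_0$ to $A_1$. Together with the deformation in Lemma~\ref{local}, this
proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{symp_cor}]
The path of connections gives a path of invariant symplectic forms on $Z$.
They are curvature forms of the same line bundle, so they are cohomologous,
and the equivariant Moser argument applies. For the standard connections,
$(Z,\omega_A)$ is $\CP^3$ or the flag manifold with its homogeneous
K\"ahler--Einstein form, and the isometries of the base act linearly
\cite{Hit,FP09}.
\end{proof}

\section{Pinched connections without symmetry}\label{no_symmetry}

Now let $A$ be any positive definite connection over a closed $M$, and fix a
metric in its conformal class. The usual Bochner formula would involve the
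curvature of this metric, which we do not control. The following argument uses
only the curvature of $A$.

\begin{lemma}\label{vanishing}
If (\ref{pinching}) holds, then every closed self-dual $L^2$ form on a
covering space of $M$ vanishes.
\end{lemma}

\begin{proof}
Write the form as $F_\sigma$, where $\sigma$ is a section of the pull-back of
$E$. Put $a=\dd_A\sigma$ and consider the 3-form
$\beta=\langle F\wedge(\sigma\times a)\rangle$. The Bianchi identity and
$\dd_Aa=\sigma\times F$ give
\begin{equation}\label{dbeta}
\dd\beta=2\sum_{\text{cyclic}}F_1\wedge a_2\wedge a_3
+\Bigl(F_\sigma^2-|\sigma|^2\sum_iF_i^2\Bigr).
\end{equation}
Since $A$ is positive definite, at a given point we can choose oriented
orthonormal frames in which $F_i=\lambda_i\eta_i$ with $\lambda_i>0$. Up to a
common factor, the eigenvalues of $Q$ are the $\lambda_i^2$. The bracket in
(\ref{dbeta}) equals
\[
-2\sum_{\text{cyclic}}\sigma_1^2(\lambda_2^2+\lambda_3^2)\,\vol
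\le-c|\sigma|^2\,\vol
\]
for a constant $c>0$, by compactness of $M$.

We claim that the first sum in (\ref{dbeta}) is non-positive. Define vectors
$y_i$ by $\lambda_ia_i=\iota_{y_i}\eta_i$. We have the identities
\[
\eta_i\wedge\iota_y\eta_i=\iota_y\vol,\qquad
\eta_1\wedge\iota_y\eta_2\wedge\iota_{y'}\eta_3=\langle y,y'\rangle\,\vol,
\]
and the cyclic permutations of the second. By the first, the equation
$0=\dd F_\sigma=\sum F_i\wedge a_i$ says that $y_1+y_2+y_3=0$. By the second,
our sum is $(\lambda_1\lambda_2\lambda_3)^{-1}\vol$ times
\[
\sum_{\text{cyclic}}\lambda_1^2\langle y_2,y_3\rangle
=-\lambda_2^2|y_1|^2-\lambda_1^2|y_2|^2
+(\lambda_3^2-\lambda_1^2-\lambda_2^2)\langle y_1,y_2\rangle .
\]
This is non-positive for all $y_1,y_2$ exactly when
\[
0\le4\lambda_1^2\lambda_2^2-(\lambda_3^2-\lambda_1^2-\lambda_2^2)^2
=\Bigl(\sum\lambda_i^2\Bigr)^2-2\sum\lambda_i^4,
\]
which is (\ref{pinching}). We conclude that $\dd\beta\le-c|\sigma|^2\vol$.

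The form $F_\sigma$ is harmonic and all the geometry is pulled back from $M$.
Uniform local elliptic estimates therefore give $a\in L^2$, and so
$\beta\in L^1$. Take compactly supported cut-offs $\chi_k\ge0$ increasing to
$1$, with $\sup|\dd\chi_k|\to0$. Then
\[
c\int\chi_k|\sigma|^2\,\vol\le-\int\chi_k\,\dd\beta
=\int\dd\chi_k\wedge\beta\longrightarrow0,
\]
so $\sigma=0$.
\end{proof}

To control the fundamental group we combine this vanishing with an index
calculation. The device is a familiar one; compare Reznikov \cite{Rez}.

\begin{proof}[Proof of Theorem~\ref{pinched}]
Lemma~\ref{vanishing} gives $b_+=0$. The Pontryagin form of $A$ is a positive
multiple of $\sum F_i^2$, and $E\cong\Lambda^+$. This gives the inequality of
Derdzinski and Rigas \cite{DR}:
\[
0<p_1(\Lambda^+)=4-4b_1+5b_+-b_- .
\]
Hence $b_1=0$ and $b_-\le3$. In particular the elliptic operator
\[
D\colon\Omega^0\oplus\Omega^+\to\Omega^1,\qquad
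D(f,\alpha)=\dd f+\dd^*\alpha,
\]
has index $1-b_1+b_+=1$.

Suppose $\pi_1(M)$ is infinite. Atiyah's theorem \cite{Ati} says that the
$L^2$-index of $D$ on the universal cover equals its index on $M$. So the cover
carries a non-zero $L^2$ solution of $D(f,\alpha)=0$. The function $f$ is
harmonic and $L^2$ on a complete manifold of infinite volume, so $f=0$. Then
$\alpha$ is closed, and vanishes by Lemma~\ref{vanishing}. This is a
contradiction.

So the universal cover is closed, and it satisfies the hypotheses of the
theorem. The index of $D$ on it is both $1$ and $|\pi_1(M)|$. Thus $M$ is
simply connected. Its intersection form is negative definite and unimodular of
rank at most $3$, and so is diagonal. By Freedman's theorem \cite{Fre}, closed
simply connected smooth 4-manifolds with isomorphic intersection forms are
homeomorphic.
\end{proof}

\section{Open questions and further directions}

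Theorem~\ref{main} settles the circle-invariant case. Theorem~\ref{pinched}
falls short of the general conjecture in three ways: it assumes
(\ref{pinching}), it does not exclude $n=2,3$, and it says nothing about the
smooth structure. The proof of Lemma~\ref{vanishing} shows that
(\ref{pinching}) is the exact range in which the derivative term in
(\ref{dbeta}) has a sign, so removing it requires a different argument.

\begin{question}
Does every closed 4-manifold with a positive definite connection have $b_+=0$?
\end{question}

In another direction, Lemmas~\ref{key} and~\ref{large} rest on local
calculations which also make sense on orbifolds. They turn symplectic data
into definite connections, and may be useful for the orbifold classification
proposed in \cite[\S7]{FP15}.

\end{document}
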